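# An elementary proof of sharp local smoothing with inflection-transmission trapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson and Metcalfe proved a sharp local smoothing estimate for the Schrödinger equation on surfaces of revolution with one unstable and one semistable trapped circle. We give a short, self-contained proof of their theorem, including sharpness. It uses no microlocal analysis and no limiting resolvent estimates. One argument for an ordinary differential equation handles both trapped circles without distinguishing between them.

## 1. Introduction

Fix integers $m_1,m_2\ge1$ and put
$$a(x)=\frac{x^{2m_1-1}(x-1)^{2m_2}}{(1+x^2)^{m_1+m_2-1}},\qquad A(x)=\Big(1+\int_0^x a\Big)^{1/2}.$$
Let $X=\mathbb R_x\times(\mathbb R/2\pi\mathbb Z)_\theta$ carry the metric $dx^2+A^2d\theta^2$, with Laplace–Beltrami operator $\Delta$. Write $\|\cdot\|_X$ for the norm of $L^2(X,A\,dx\,d\theta)$ and $\|\cdot\|$ for that of $L^2(\mathbb R)$. As usual, $D=-i\partial$ and $\langle x\rangle=(1+x^2)^{1/2}$. Set
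$$n=\max(2m_1,\,2m_2+1)\ge3,\qquad \beta=\frac n{n+2}=\max\Big(\frac{m_1}{m_1+1},\frac{2m_2+1}{2m_2+3}\Big).$$

**Theorem** (Christianson–Metcalfe [CM, Theorem 1]). *Let $0<T<\infty$. For every $u_0\in H^1(X)$, the solution $u=e^{it\Delta}u_0$ of $(D_t-\Delta)u=0$ satisfies*
$$\int_0^T\!\Big(\|\langle x\rangle^{-1}\partial_xu\|_X^2+\|\langle x\rangle^{-3/2}\partial_\theta u\|_X^2\Big)dt\le C_T\Big(\|\langle D_\theta\rangle^{\beta}u_0\|_X^2+\|\langle D_x\rangle^{1/2}u_0\|_X^2\Big).\tag{1}$$
*Neither of the exponents $\beta$ and $1/2$ can be lowered, even for $u_0\in C_c^\infty(X)$.*

### Previous work

Doi [D] showed that trapping forces a loss in local smoothing. Christianson and Wunsch [CW] found the sharp loss at a degenerate maximum of the effective potential $A^{-2}$. The theorem above adds an inflection point.

The proof in [CM] uses a frequency decomposition, a $TT^*$ argument and a gluing theorem to reduce (1) to microlocal resolvent estimates. At $x=0$ these are imported from earlier papers, separately for $m_1=1$ and $m_1>1$. At $x=1$ they are proved in a two-parameter pseudodifferential calculus. The extensions in [C] and [CN] are also microlocal.

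The closest elementary work I know is by Booth, Christianson, Metcalfe and Perry [BCMP]. They adapt the WKB energy functionals of [MMTT] to the wave equation in the geometry of [CW], which has no inflection point. I know of no earlier elementary proof of (1).

### What is new

The contribution is the proof, chiefly Steps 3–5 of Section 2. We measure distance from the *turning point* at the given energy, instead of from a critical point of the potential. All the bounds we need on the potential then follow from monotonicity and one inequality, (3) below, uniformly in the energy. We cut each half-line at one explicit point, use Gronwall's inequality outside the cuts, and integrate by parts once between them.

Maxima, inflection points and ordinary turning points are thus treated together, and there is nothing to glue. For sharpness, a rescaled bump function replaces the complex WKB quasimodes of [CW, CM], at the same scale. The companion resolvent bound [CM, Theorem 2] is neither used nor reproved.

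The individual tools are classical. The multiplier $\arctan x$ is the one in [CM]. For the pointwise energy in (4), see [DS] and its references. The substitution in Step 4 is that of Liouville and Green [O, Chapter 6]. The passage from unit spectral intervals to time integrals follows Thomann [T]. We prove what we need of each.

Implicit constants never depend on the parameters $k,\lambda$ below or on the functions being estimated.

## 2. A one-dimensional inequality

Let $V=A^{-2}$, so that $V'=-a/A^4$. Since $xa(x)\ge0$ and $a(x)/x\to1$ as $|x|\to\infty$, we have $1\le A\simeq\langle x\rangle$, and
$$0<V\le 1,\qquad V(\pm\infty)=0,\qquad xV'\le0,\qquad |V'|\gtrsim|x|^{-3}\ \text{ for }|x|\ge2.\tag{2}$$
Moreover, for each $L>0$ there is $c_L>0$ such that
$$|V(x)-V(x')|\ge c_L|x-x'|^n\quad\text{if }x,x'\in[0,L]\text{ or }x,x'\in[-L,0].\tag{3}$$
Indeed, $V$ is monotone on each half-line and $|V'|\gtrsim\operatorname{dist}(x,\{0,1\})^{n-1}$ on $[-L,L]$. At least half of any interval of length $r$ lies at distance at least $r/8$ from $\{0,1\}$, so integrating $|V'|$ gives (3).

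**Proposition.** *Let $k\ge0$ be an integer, let $\lambda\ge1$, and put $q=\lambda-k^2V$. If $v\in H^2(\mathbb R)$ and $f=v''+qv$, then*
$$\|\langle x\rangle^{-1}v'\|^2+k^2\|\langle x\rangle^{-3/2}v\|^2\lesssim(\sqrt\lambda+k^{2\beta})\big(\|v\|^2+\|f\|^2\big).$$

*Proof.* We may assume that $v$ is real and $\|v\|^2+\|f\|^2=1$. Both $v$ and $v'$ vanish at infinity, and
$$(v'^2+qv^2)'=q'v^2+2fv',\tag{4}$$
$$(vv')'=v'^2-qv^2+fv.\tag{5}$$
Integrating (5) gives $\|v'\|^2\le\lambda+1\le2\lambda$.

**Step 1. Reduction to a bounded interval.** Let $\rho=\arctan x$. Multiply (4) by $\rho$ and (5) by $\rho'$, add, and integrate by parts:
$$\int\big(2\rho'v'^2+\rho q'v^2\big)=\int\Big(\tfrac12\rho'''v^2-f(2\rho v'+\rho'v)\Big)\lesssim\sqrt\lambda .$$
Here $\rho'=\langle x\rangle^{-2}$. By (2), $\rho q'\ge0$ everywhere, and $\rho q'\gtrsim k^2\langle x\rangle^{-3}$ for $|x|\ge2$. This settles the case $k=0$. For $k\ge1$ put
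$$\ell=k^{-2/(n+2)},\qquad\text{so that}\qquad k^2\ell^n=\ell^{-2},\qquad k^2\ell^2=k^{2\beta}.$$
It remains to prove
$$\int_{-2}^2v^2\lesssim\ell^2.\tag{6}$$

**Step 2. Low energies.** Let $c_0=\frac12\min_{[-3,3]}V$. If $\lambda\le c_0k^2$, then $-q\ge c_0k^2$ on $[-3,3]$. Multiply (5) by a fixed nonnegative $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and integrate:
$$c_0k^2\int_{-2}^2v^2\le\int\chi(v'^2-qv^2)=\int\big(\tfrac12\chi''v^2-\chi fv\big)\lesssim1.$$
This gives (6), because $k^{-1}\le\ell$.

From now on $\lambda>c_0k^2$. Fix $L>3$, depending only on $V$, such that $V\le c_0/2$ for $|x|\ge L-1$. Then
$$q\ge\lambda/2\ge 1/2\qquad\text{for }|x|\ge L-1.\tag{7}$$

**Step 3. Where to cut.** We work on $[0,L]$. Let
$$x_0=\min\{x\ge0:q(x)\ge0\}\le L-1,\qquad y=x-x_0 .$$
The function $q$ is increasing on $[0,L]$. Either $q(x_0)=0$, or $x_0=0$ and $q(x_0)>0$. In both cases (3) gives
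$$|q(x)|\ge|q(x)-q(x_0)|\gtrsim k^2|y|^n\qquad(0\le x\le L).\tag{8}$$
We claim that
$$y|q'(x)|+y^2|q''(x)|\lesssim q(x)\qquad(x_0<x\le L).\tag{9}$$
Fix such an $x$, and let $\varphi(s)=q(x-sy)$ for $0\le s\le1$. Monotonicity gives $0\le\varphi\le q(x)$, and (8) gives $|\varphi^{(n)}|\lesssim k^2y^n\lesssim q(x)$. So the Taylor polynomial of $\varphi$ at $0$ of degree $n-1$ is $O(q(x))$ on $[0,1]$. All norms on polynomials of degree less than $n$ are equivalent, so its coefficients are $O(q(x))$. This proves (9).

On $[x_0,L]$ the function $y^2q$ increases from $0$ to at least $1/2$, by (7). We cut at the point $b=x_0+\delta\in(x_0,L)$ where
$$\delta^2q(b)=\tfrac14 .$$
By (8), $k^2\delta^{n+2}\lesssim1$, that is, $\delta\lesssim\ell$.

**Step 4. Outside the cut.** On $[b,L]$ put
$$g=q^{-1/4},\qquad z=gv'-g'v+i\,v/g .$$
Differentiating, and using $v''=f-g^{-4}v$, we find
$$z'=ig^{-2}z-gg''\operatorname{Im}z+gf.\tag{10}$$
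On this interval $y\ge\delta$ and $g^2\le g(b)^2=2\delta$. By (9), $|g'|\lesssim g/y$ and $|g''|\lesssim g/y^2$. Hence
$$|gg'|\lesssim1,\qquad\int_b^L|gg''|\lesssim\int_\delta^\infty\frac{\delta}{y^2}\,dy=1,\qquad\int_b^Lg|f|\le\sqrt{2\delta L}\lesssim1.\tag{11}$$
The first bound gives $|z|^2\lesssim q^{-1/2}(v'^2+qv^2)$. Integrate (4) over $[L,\infty)$, where $q'\ge0$, to get
$$(v'^2+qv^2)(L)\le2\|f\|\,\|v'\|\lesssim\sqrt\lambda .$$
By (7), it follows that $|z(L)|\lesssim1$.

An integrating factor of modulus one removes the term $ig^{-2}z$ from (10), so
$$|z(x)|\le|z(L)|+\int_x^Lg|f|+\int_x^L|gg''|\,|z| .$$
By (11) and Gronwall's inequality, $|z|\lesssim1$ on $[b,L]$. Since $v=g\operatorname{Im}z$ and $gv'=\operatorname{Re}z+gg'\operatorname{Im}z$, we obtain
$$v(b)^2\lesssim\delta,\qquad|v(b)v'(b)|\lesssim1.\tag{12}$$
Also $v^2\lesssim g^2\lesssim\min(\ell,\,k^{-1}y^{-n/2})$ on $[b,L]$, by $g^2\le2\delta$ and (8). Because $n>2$,
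$$\int_b^Lv^2\lesssim\ell^2+k^{-1}\int_\ell^\infty y^{-n/2}\,dy\lesssim\ell^2.\tag{13}$$

Conditions (2) and (3) are invariant under $x\mapsto-x$. Steps 3 and 4 therefore also give a cut $b_-\in(-L,0)$, with its own $\delta$, and the corresponding estimates on the left.

**Step 5. Between the cuts.** Let
$$I=\int_{b_-}^b\big(v'^2+|q|v^2\big),\qquad q_+=\max(q,0).$$
Integrate (5) over $[b_-,b]$ and use (12) at both ends. Since $|q|=-q+2q_+$, this gives
$$I\le C+2\int_{b_-}^bq_+v^2.\tag{14}$$
For $0\le x\le b$, Cauchy–Schwarz gives $v(x)^2\le2v(b)^2+2(b-x)\int_0^bv'^2$. Integrating in $x$ and using (12),
$$\int_{b-r}^bv^2\le Cr\delta+r^2\int_0^bv'^2\qquad(0<r\le b).\tag{15}$$

We use (15) twice. First take $r=\delta$. On $[0,b]$ the function $q_+$ is supported in $[b-\delta,b]$ and is at most $1/(4\delta^2)$. Thus
$$2\int_0^bq_+v^2\le C+\tfrac12\int_0^bv'^2 .$$
The same holds on $[b_-,0]$. So (14) gives $I\le C+\frac12I$, that is, $I\lesssim1$.

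Now take $r=\min(b,\delta+\ell)\lesssim\ell$. If $0\le x<b-r$, then $y<-\ell$, and (8) gives $|q(x)|\gtrsim\ell^{-2}$. Hence
$$\int_0^bv^2\lesssim\ell^2\int_0^{b-r}|q|v^2+r\delta+r^2I\lesssim\ell^2 .$$
Adding (13) and the corresponding bounds on the left proves (6). ∎

## 3. Proof of the estimate (1)

**Separation of variables.** Let $w=A^{1/2}$. Then $w\ge1$, and $w',w''$ are bounded. Write $wu=\sum_{k\in\mathbb Z}v_k(t,x)e^{ik\theta}$. Then $v_k(0)\in H^1(\mathbb R)$ and $v_k(t)=e^{-itP_k}v_k(0)$, where
$$P_k=-\partial_x^2+k^2V+w''/w .$$
This operator is self-adjoint on $L^2(\mathbb R)$, with domain $H^2$ and form domain $H^1$. It is nonnegative, being unitarily equivalent to $-\Delta$ on the $k$th mode. Fix $k$, and write
$$P=P_k,\qquad h=v_k(0),\qquad Sv=\big(\langle x\rangle^{-1}v',\ k\langle x\rangle^{-3/2}v\big).$$

**Integration in time.** For $\lambda=1,2,\dots$ let $\Pi_\lambda=\mathbf 1_{[\lambda-1,\lambda)}(P)$. If $v$ is in the range of $\Pi_\lambda$, then $v''+qv=(\lambda-P)v+(w''/w)v$ has norm $O(\|v\|)$. The Proposition therefore gives
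$$\|Sv\|^2\lesssim(\sqrt\lambda+|k|^{2\beta})\|v\|^2\qquad(v\in\operatorname{Ran}\Pi_\lambda).\tag{16}$$
The operator $B=\sum_\lambda(\lambda-P)\Pi_\lambda$ is a function of $P$ with $0\le B\le1$. Expanding $e^{itB}$, we get
$$e^{-itP}h=\sum_{j\ge0}\frac{(it)^j}{j!}\sum_{\lambda\ge1}e^{-it\lambda}B^j\Pi_\lambda h,$$
with convergence in $H^1$. Apply $S$. Use the triangle inequality in $j$, Parseval's identity for the Fourier series in $t$, and (16). Since $\sum_j(2\pi)^j/j!<\infty$, the result is
$$\int_0^{2\pi}\|Se^{-itP}h\|^2dt\lesssim\sum_\lambda(\sqrt\lambda+|k|^{2\beta})\|\Pi_\lambda h\|^2\le\big\langle(P+1)^{1/2}h,h\big\rangle+|k|^{2\beta}\|h\|^2 .$$
The right side is conserved by the flow. The same bound thus holds on $[0,T]$, with a constant depending on $T$.

The square root is operator monotone: $0\le H_1\le H_2$ implies $H_1^{1/2}\le H_2^{1/2}$, in the sense of quadratic forms. From $P+1\le\langle D_x\rangle^2+C^2\langle k\rangle^2$ we therefore get $(P+1)^{1/2}\le\langle D_x\rangle+C\langle k\rangle$. As $2\beta>1$,
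$$\int_0^T\|Sv_k(t)\|^2dt\le C_T\Big(\langle k\rangle^{2\beta}\|v_k(0)\|^2+\|\langle D_x\rangle^{1/2}v_k(0)\|^2\Big).\tag{17}$$

**Return to $X$.** It remains to move $w$ past a fractional derivative. For fixed $0<s<1$ we have
$$\|\langle D_x\rangle^s(w\psi)\|\simeq\|w\langle D_x\rangle^s\psi\|\qquad(w\psi\in H^1(\mathbb R)).\tag{18}$$
Both sides are at least $\|\psi\|$, so it suffices to check that $[\langle D_x\rangle^s,w]$ is bounded on $L^2$. Write
$$\langle D_x\rangle^s=c_s\int_0^\infty\tau^{s/2-1}(1-\tau R_\tau)\,d\tau,\qquad R_\tau=(1+\tau-\partial_x^2)^{-1}.$$
The operator $R_\tau$ is convolution with $e^{-\kappa|x|}/(2\kappa)$, where $\kappa=\sqrt{1+\tau}$. Since $w$ is Lipschitz, Young's inequality gives $\|[R_\tau,w]\|\le\|w'\|_\infty(1+\tau)^{-3/2}$. This is integrable against $\tau^{s/2}d\tau$, which proves (18).

Now sum (17) over $k$, and use (18) with $s=1/2$. In the identity $w\,\partial_xu=\partial_x(wu)-w'u$, the last term contributes at most $CT\|u_0\|_X^2$, by conservation of mass. This proves (1). ∎

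## 4. Sharpness

For $h\in C_c^\infty(\mathbb R)$, $E\in\mathbb R$ and $t\ge0$, the spectral theorem gives
$$\|e^{-it(P_k-E)}h-h\|\le t\,\|(P_k-E)h\|.\tag{19}$$
Fix $\phi\in C_c^\infty(-1,1)$ with $\|\phi\|=1$. We test (1) on data $u_0=w^{-1}h(x)e^{ik\theta}$.

**The exponent $\beta$.** Let $x_*=0$ if $n=2m_1$, and $x_*=1$ otherwise. Then $|V(x)-V(x_*)|\lesssim|x-x_*|^n$. For large $k$, take
$$h(x)=\ell^{-1/2}\phi\big((x-x_*)/\ell\big),\qquad E=k^2V(x_*).$$
Then $\|h\|=1$, $h$ is supported in $[-2,2]$, and
$$\|(P_k-E)h\|\lesssim\ell^{-2}+k^2\ell^n+1\lesssim\ell^{-2}.$$
By (19), there is a fixed $c>0$ such that $\|e^{-itP_k}h\|_{L^2(-2,2)}\ge\frac12$ for $0\le t\le c\ell^2$. Once $c\ell^2\le T$, the left side of (1) is therefore $\gtrsim k^2\ell^2=k^{2\beta}$.

On the other hand, $\|u_0\|_X^2=2\pi$, and (18) gives
$$\|\langle D_x\rangle^{1/2}u_0\|_X^2\lesssim\ell^{-1}=o(k^{2\beta}).$$
So $\langle D_\theta\rangle^\beta$ cannot be replaced by any Fourier multiplier of size $o(|k|^\beta)$, and in particular not by a lower power. Since $\|u_0\|_{H^s(X)}\lesssim k^s$ for $0\le s\le1$, the right side of (1) also cannot be replaced by $C_T\|u_0\|_{H^s(X)}^2$ with $s<\beta$.

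**The exponent $1/2$.** Take $k=0$, $h=e^{i\xi x}\phi$ and $E=\xi^2$, with $\xi$ large. Inequality (19) also holds in the norm $\|(P_0+1)^{1/2}\cdot\|\simeq\|\cdot\|_{H^1}$. We have $\|(P_0-E)h\|_{H^1}\lesssim\xi^2$ and $\|h'\|\simeq\xi$. Hence
$$\|\partial_xe^{-itP_0}h\|_{L^2(-1,1)}\gtrsim\xi\qquad(0\le t\le c/\xi),$$
and the left side of (1) is $\gtrsim\xi$. If $1/2$ is replaced by $s\in(0,\frac12)$, the right side is $O(\xi^{2s})$ by (18), so the estimate fails. This completes the proof of the Theorem. ∎

**Remark.** The proof of (1) uses only that $A$ is smooth, that $w'$ and $w''$ are bounded, and that (2) and (3) hold for some integer $n\ge3$. It therefore gives (1), with $\beta=n/(n+2)$, for every such profile. This includes the surfaces $A=(1+x^{2m})^{1/(2m)}$, $m\ge2$, of [CW], with $n=2m$. It also allows any finite number of inflection points of finite order, whether or not they lie at the same energy.
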